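\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Black hole entropy at arbitrary Chern-Simons level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logarithmic correction to black hole entropy in loop quantum gravity
has been found to involve the area eigenvalue $A$ when the Chern-Simons
level $k$ is large, and $k$ itself when $k$ is fixed. One formula is proved
here for all these cases and those in between, with an error uniform in $k$.
The correction is governed by the partition function of two-dimensional
Yang-Mills theory at a coupling proportional to $A/k^2$. The formula holds
for U(1), SU(2) and every compact simple simply connected group, on a
horizon of any genus. It shows that the entropy is additive, up to a constant,
precisely when $A\gg k^2$. The optimal decay exponent of the remainder at
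fixed level is also found.
\end{abstract}

\section{Introduction}

An outside observer cannot tell which of its many states a black hole is in.
Thermodynamics measures this ignorance by an entropy equal to a quarter of
the horizon area in Planck units \cite{bek}. Being linear in the area, this
entropy is additive. A nonlinear correction would spoil the additivity, so
it matters exactly which corrections a microscopic count produces.

In loop quantum gravity the horizon carries a Chern-Simons theory of level
$k$ with distinguishable punctures. The level represents the classical area
in the U(1) formulation \cite{abk}, and may be treated as a free parameter
in the SU(2) formulation \cite{enpp}. We use units with
$4\pi\gamma\ell_P^2=1$, where $\gamma$ is the Immirzi parameter. A puncture
of spin $j$ then has the area
\begin{equation}
a_j=2\sqrt{j(j+1)}.
\end{equation}
Let $N(A)$ be the number of states whose total area does not exceed $A$, and
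let $S=\log N$.

Two kinds of answer are known. For large $k$, the corrections to the area
law are $-\frac12\log A$ for U(1) \cite{meissner} and $-\frac32\log A$ for
SU(2) \cite{km,enpp}. For fixed $k$, Ghosh and Mitra \cite{gm}, continuing
\cite{mitra,gm12}, found $-\log k$ and $-3\log(k+2)$ instead, and observed
that these are compatible with additivity. It was suggested in \cite{gm12}
that the smaller of $k$ and $A$ decides which correction appears. The
corrections have been compared with topological entanglement entropy
\cite{wang}. Higher genus was considered in \cite{kbd}, and more recently in
\cite{gb}, where a fixed level and a level proportional to the area are
treated separately.

This leaves open what happens for general $k$ and $A$. The calculation at
fixed level also needs justification. It keeps the real exponential solutions
of Meissner's recursion relation, but there are complex solutions whose
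growth rates accumulate at the leading one \cite{bv}; see also \cite{cb}.

We shall prove that on a horizon of genus $g$
\begin{equation}
S=\beta_kA+(2-2g)\log s_0+\log Z\Big(\frac{\sigma A}{\kappa^2}\Big)
-\log(\beta_kb_k)+O\Big(\frac1A\Big),\label{intro}
\end{equation}
uniformly in $k$. Here $\kappa$ is $k$ for U(1) and $k+2$ for SU(2), $1/s_0$
is the total quantum dimension, and $\beta_k,b_k,\sigma$ are explicit
constants. The function $Z$ is the partition function of two-dimensional
Yang-Mills theory on the horizon. Equation (\ref{intro}) holds for all
$k\ge1$ in the U(1) case and all $k\ge4$ in the SU(2) case. It holds for
$k=2,3$ with a larger error, and extends to all compact simple simply
connected groups. We then show that the remainder at fixed level decays as a
power of $A$, and determine the power.

Some of the ideas have a history. Witten \cite{witten} related the Verlinde
formula at large level to $Z$ at zero coupling; here the sum over punctures
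generates a nonzero coupling. Keeping the poles of a Laplace transform away
from a line by Diophantine approximation is a known method for a single
renewal equation \cite{lvf}. We need it uniformly for an unbounded number of
equations with coefficients of both signs.

Below, $c$ and $C$ are positive constants which may change from line to line,
and $X\asymp Y$ means $cY\le X\le CY$. These constants and those in $O(\cdot)$
may depend on the group, the genus and the auxiliary parameters
$k_0,q,\epsilon,L$. Except in Section 4, they never depend on $k$. The area
$A$ is assumed to exceed a constant of the same kind.

\section{U(1) loop quantum gravity at arbitrary level}

Each puncture has a spin $j\ge\frac12$ and a projection $m$. The projection
may take all $2j+1$ values or only $\pm j$; both prescriptions are covered.
The constraint is $\sum2m=0$ mod $k$, and on a surface of genus $g$ each
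admissible list of punctures comes with $k^g$ states. With later use in mind,
write $R$ for the label $j$ and put
\begin{equation}
\chi_R(\theta)=\sum_me^{2im\theta},\qquad \theta_\mu=\frac{2\pi\mu}{k},
\qquad w_\mu=k^{g-1},
\end{equation}
where $\mu$ runs over the set $P_k$ of integers in $(-k/2,k/2]$. The number
of states with labels $R_1,\dots,R_n$ is
\begin{equation}
V(R_1,\dots,R_n)=\sum_{\mu\in P_k}w_\mu\prod_{i=1}^n\chi_{R_i}(\theta_\mu).
\label{V}
\end{equation}
Thus $N(A)$ is the sum of $V$ over all lists, including the empty one, with
$\sum a_{R_i}\le A$.

Let $d_R=\chi_R(\theta_0)$, and define $\beta_k$ and $b_k$ by
\begin{equation}
p_R=d_Re^{-\beta_ka_R},\qquad\sum_Rp_R=1,\qquad b_k=\sum_Rp_Ra_R.\label{beta}
\end{equation}
For U(1) these do not depend on $k$, and $2\beta_k$ is the $\lambda$ of
\cite{gm}. Put also
\begin{equation}
u_R(\mu)=\frac{\re\chi_R(\theta_\mu)}{d_R},\qquad
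\eta_\mu=\sum_Rp_R\big(1-u_R(\mu)\big).
\end{equation}
As in \cite{meissner,bv}, the sum over $n$ is geometric after a Laplace
transform. For $\re z>0$,
\begin{equation}
\int e^{-(\beta_k+z)A}\,dN(A)=\sum_{\mu\in P_k}\frac{w_\mu}{1-F_\mu(z)},
\qquad F_\mu(z)=\sum_Rp_Ru_R(\mu)e^{-za_R}.\label{laplace}
\end{equation}
Finally, let
\begin{equation}
x_\mu=\frac{C_2(\mu)}{\kappa^2},\qquad
Z(\tau)=\sum_{\mu\in P_+}(\dim\mu)^{2-2g}e^{-\tau C_2(\mu)},\label{Z}
\end{equation}
where for the present $\kappa=k$, $P_+=\mathbb Z$, $C_2(\mu)=\mu^2$ and
$\dim\mu=1$.

The calculation will use only (\ref{laplace}), the monotonicity of $N$, and
the following properties, required for all $k\ge k_0$.
\begin{itemize}
\item[(a)] One has $\beta_k\asymp1$, $a_R\ge c$, $|u_R(\mu)|\le1$, $u_R(0)=1$
and $\sum p_Re^{ca_R}\le C$. There are $q\ge2$ labels, the same for all $k$,
which have $p_R\ge c$ and whose areas are algebraic and linearly independent
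over $\mathbb Q$.
\item[(b)] There is a $\sigma>0$, independent of $k$, such that for $\mu\in P_k$
\[
x_\mu\le C,\qquad \eta_\mu=\sigma b_kx_\mu+O(x_\mu^2),\qquad
\sum_Rp_R\big(1-u_R(\mu)\big)e^{ca_R}\le Cx_\mu.
\]
For each $x_1>0$, the $\eta_\mu$ with $x_\mu\ge x_1$ have a positive lower
bound independent of $k$.
\item[(c)] For $x_\mu$ small enough,
$w_\mu/w_0=(\dim\mu)^{2-2g}(1+O(x_\mu))$. Every $\mu\in P_+\setminus P_k$ has
$x_\mu\ge c$. For some $\nu\ge0$,
\[
Z(\tau)\asymp1+\tau^{-\nu/2}\quad(\tau>0),\qquad
\sum_{\mu\in P_k}w_\mu\le C\kappa^\nu w_0.
\]
\end{itemize}

For U(1) these hold with $k_0=1$, $\nu=1$ and any $q$. Indeed, the areas are
$\sqrt{n(n+2)}$ with $n=2j$. If $n$ is an odd prime, it divides the squarefree
part of $n(n+2)$, so infinitely many squarefree parts occur. Square roots of
distinct squarefree integers are linearly independent over $\mathbb Q$
\cite{bes}. This gives the last part of (a), and the rest of (a) is clear.
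Expanding $1-\cos2m\theta_\mu$, with $\theta_\mu^2=4\pi^2x_\mu$, gives the
displayed estimates in (b), with
\begin{equation}
\sigma=\frac{8\pi^2}{b_k}\sum_j\sum_mm^2e^{-\beta_ka_j}.
\end{equation}
The term $j=\frac12$ gives $\eta_\mu\ge c(1-\cos\theta_\mu)$, which is the
required lower bound since $|\theta_\mu|\le\pi$. Property (c) follows by
comparing $\sum e^{-\tau\mu^2}$ with a gaussian integral.

We first locate the zeros of $1-F_\mu$ near the origin. By (a), $b_k\asymp1$,
and $F_\mu,F'_\mu,F''_\mu$ are uniformly bounded in a half plane
$\re z\ge-c$. By (b),
\[
-F'_\mu(z)=b_k+O(|z|+x_\mu)
\]
for small $z$. Choose $t_1<\frac12\inf\beta_k$ and $x_1$ so small that
$|F'_\mu(z)+b_k|\le b_k/2$ for $|z|\le t_1$ and $x_\mu\le x_1$. On this disc
$|F_\mu(z)-F_\mu(z')|\ge\frac12b_k|z-z'|$, and $1-F_\mu$ increases along the
real axis. Its value at zero is $\eta_\mu=O(x_\mu)$. After decreasing $x_1$,
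it therefore has exactly one zero $z_\mu$ in the disc, which is simple and
lies in $[-2\eta_\mu/b_k,0]$. Expanding about the origin and using (b), we get
\begin{equation}
z_\mu=-\sigma x_\mu+O(x_\mu^2),\qquad|F'_\mu(z_\mu)|=b_k+O(x_\mu).\label{zmu}
\end{equation}
Fix $x_1$ small enough that $z_\mu\le-\sigma x_\mu/2$ and that the first
estimate in (c) applies. For $x_\mu>x_1$ we have
$|1-F_\mu(z)|\ge\eta_\mu-C|z|$, with $\eta_\mu\ge c$. Hence there is a
$t_0>0$ such that, in the square $|\re z|,|\im z|\le t_0$,
\begin{equation}
|1-F_\mu(z)|\ge\begin{cases}c\,|z-z_\mu|,&x_\mu\le x_1,\\
c,&x_\mu>x_1.\end{cases}\label{near}
\end{equation}

Away from the real axis there is a bound which does not involve $\mu$ at all.
Since the $u_R(\mu)$ are real and lie in $[-1,1]$,
\begin{equation}
\re\big(1-F_\mu(it)\big)\ge\sum_Rp_R\big(1-|\cos ta_R|\big)
\ge\frac12\sum_Rp_R\sin^2ta_R.\label{sin}
\end{equation}
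Write $\|y\|$ for the distance from $y$ to the nearest integer. Schmidt's
theorem \cite{schmidt} states that if $1,y_1,\dots,y_n$ are real algebraic
numbers, linearly independent over $\mathbb Q$, then for each $\epsilon'>0$
there is a $c>0$ with
\[
\max_i\|ly_i\|\ge c\,l^{-1/n-\epsilon'}\qquad\text{for all integers }l\ge1.
\]
Call the $q$ independent areas $a^{(1)},\dots,a^{(q)}$. For $t\ge t_0$ let
$\Delta=\max_i\|ta^{(i)}/\pi\|$, and let $l$ be the integer nearest to
$ta^{(1)}/\pi$. If $l=0$, then $\Delta\ge t_0a^{(1)}/\pi$. Otherwise
$l\le Ct$ and $\|la^{(i)}/a^{(1)}\|\le C\Delta$ for $i\ge2$, so Schmidt's
theorem applies with $n=q-1$. In both cases (\ref{sin}) gives
\begin{equation}
|1-F_\mu(it)|\ge c\,|t|^{-2/(q-1)-2\epsilon'},\qquad|t|\ge t_0.\label{far}
\end{equation}

Now we invert the Laplace transform. Fix $0<\epsilon<\frac12$ and set
\begin{equation}
h=A^{-(q-1)/2+\epsilon},\qquad T=A^{(q-1)/2-\epsilon/2},\qquad
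\delta=A^{-1+\epsilon/(4(q-1))}.
\end{equation}
For a sufficiently small $\epsilon'$, the bound (\ref{far}) is at least
$cA^{-1+\epsilon/(2(q-1))}$ when $|t|\le T$. This is much larger than $\delta$.
Since $F'_\mu$ is bounded, it follows that
\begin{equation}
|1-F_\mu(z)|\ge1/A\qquad\text{for }|\re z|\le2\delta,\quad t_0\le|\im z|\le T.
\label{strip}
\end{equation}
Let $\varphi\ge0$ be smooth, with support in $[-1,1]$ and unit integral. Put
\[
N_h(A')=\int N(A'-hy)\varphi(y)\,dy,\qquad\Phi(w)=\int e^{-wy}\varphi(y)\,dy.
\]
For bounded $\re w$, $\Phi(w)$ decays faster than any power of $|w|$. For
$|A'-A|\le1$, inversion of (\ref{laplace}) gives
$N_h(A')=e^{\beta_kA'}\sum_\mu w_\mu I_\mu$, where
\begin{equation}
I_\mu=\frac1{2\pi i}\int_{\re z=1/A}
\frac{\Phi\big(h(\beta_k+z)\big)\,e^{zA'}}{(\beta_k+z)\big(1-F_\mu(z)\big)}\,dz.
\end{equation}
Move the part $|\im z|\le T$ of the contour to $\re z=-\delta$. If there is a
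$z_\mu$ within $\delta/2$ of $-\delta$, move it to $\re z=-2\delta$ instead.
By (\ref{near}) and (\ref{strip}), the only pole which can be crossed is
$z_\mu$. The new contour has three kinds of pieces, and each contributes
$O(A^{-L})$ for any chosen $L$, uniformly in $k$ and $\mu$.
\begin{itemize}
\item On the unmoved tails, $|1-F_\mu|\ge1-F_0(1/A)\ge c/A$. They contribute
$O(A(hT)^{-n})$ for every $n$, and $hT=A^{\epsilon/2}$.
\item The horizontal segments obey the same bound, by (\ref{strip}).
\item On the shifted segment, $|1-F_\mu|\ge c/A$ by (\ref{near}) and
(\ref{strip}). It contributes $O(Ae^{-\delta A}\log A)$, and $\delta A$ is a
positive power of $A$.
\end{itemize}
If $z_\mu$ lies to the left of the shifted segment, its residue is
$O(e^{-\delta A})$ and can be included at no cost.

Monotonicity gives $N_h(A-h)\le N(A)\le N_h(A+h)$. All the residues are
positive. The factor $\Phi$ and the shifts by $\pm h$ change each of them by
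a factor $1+O(h)$. Thus
\begin{equation}
N(A)=M(A)\big(1+O(h)\big)+O\Big(A^{-L}e^{\beta_kA}\sum_{\mu\in P_k} w_\mu\Big),
\label{NM}
\end{equation}
where
\begin{equation}
M(A)=\sum_{\mu\in P_k,\ x_\mu\le x_1}
\frac{w_\mu\,e^{(\beta_k+z_\mu)A}}{(\beta_k+z_\mu)\,|F'_\mu(z_\mu)|}.\label{M}
\end{equation}

It remains to evaluate this sum. Let
\[
\tau=\sigma A/\kappa^2,\qquad\text{so that}\qquad\tau C_2(\mu)=\sigma Ax_\mu.
\]
By (\ref{zmu}),
$|e^{z_\mu A}-e^{-\sigma Ax_\mu}|\le CAx_\mu^2e^{-\sigma Ax_\mu/2}$.
Divide the $\mu$-th term of (\ref{M}) by $w_0e^{\beta_kA}/(\beta_kb_k)$. By
(\ref{zmu}) and (c), the result differs from the $\mu$-th term of $Z(\tau)$
by at most
\[
C(\dim\mu)^{2-2g}(x_\mu+Ax_\mu^2)\,e^{-\sigma Ax_\mu/2}
\le\frac CA(\dim\mu)^{2-2g}e^{-\tau C_2(\mu)/4}.
\]
The terms of $Z(\tau)$ which are absent from (\ref{M}) have $x_\mu\ge c$, so
they too are bounded by the right side. The total discrepancy is
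$O(Z(\tau/4)/A)$, which is $O(Z(\tau)/A)$ by (c). Hence
\begin{equation}
M(A)=\frac{w_0\,e^{\beta_kA}}{\beta_kb_k}\,Z(\tau)\big(1+O(1/A)\big).\label{MZ}
\end{equation}
Property (c) also gives $\sum w_\mu\le CA^{\nu/2}w_0Z(\tau)$. For large $L$,
the last term of (\ref{NM}) is therefore $O(hM)$, however large $k$ may be.
We conclude that
\begin{equation}
N(A)=M(A)\big(1+O(A^{-(q-1)/2+\epsilon})\big).\label{final}
\end{equation}
{\it Equations (\ref{MZ}) and (\ref{final}) hold uniformly in $k\ge k_0$ for
any count satisfying (\ref{laplace}) and (a)--(c).}

For U(1) we may take $q=4$. Then, for every $k\ge1$,
\begin{equation}
N(A)=\frac{k^{g-1}e^{\beta_kA}}{\beta_kb_k}
\sum_{\mu\in\mathbb Z}e^{-\sigma A\mu^2/k^2}\,\big(1+O(1/A)\big),\label{u1}
\end{equation}
which is (\ref{intro}) with $s_0=k^{-1/2}$. Poisson summation turns this into
the gaussian sum over projections that was written down heuristically in
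\cite{gm12,gm} and there replaced by an integral. On the sphere, the
correction is $-\log k$ for $A\gg k^2$ and $-\frac12\log A$ for $A\ll k^2$.

\section{SU(2) loop quantum gravity and larger groups}

In the SU(2) formulation the spins are restricted to $\frac12\le j\le\frac k2$,
and the number of states is given by the Verlinde formula. It is no harder to
treat any compact simple simply connected group $G$. For other groups, and for
$g>0$, we take this formula as the definition of the count.

Let $G$ have dimension $D$, rank $r$ and dual Coxeter number $h^\vee$, and put
$\kappa=k+h^\vee$. Long roots have squared length 2. Write $\vartheta$ for the
highest root, $\rho$ for the Weyl vector and $P_+$ for the set of dominant
weights. Let $P_k$ consist of those with $(\mu,\vartheta)\le k$, and let
$C_2(\mu)=(\mu,\mu+2\rho)$. A puncture carries a nonzero $R\in P_k$ and has
the area
\[
a_R=\sqrt{2C_2(R)},
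\]
which reduces to $a_j$ for SU(2). The character of $R$ is
$\chi_R(\theta)=\sum_\omega e^{i(\omega,\theta)}$, summed over its weights with
multiplicity. The Verlinde formula \cite{ver} is (\ref{V}) with
\begin{equation}
\theta_\mu=\frac{2\pi(\mu+\rho)}\kappa,\qquad w_\mu=s_\mu^{2-2g},\qquad
s_\mu=\frac1{\sqrt{I\kappa^r}}\prod_{\alpha>0}2\sin\frac{(\alpha,\theta_\mu)}2.
\label{s}
\end{equation}
Here $I$ is the index of the coroot lattice in the weight lattice.

We use the following standard facts \cite{ver}. The number $V$ is a
nonnegative integer, and $\sum s_\mu^2=1$. The matrix $\chi_R(\theta_\mu)$,
with $R,\mu\in P_k$, is invertible. The quantum dimensions
$d_R=\chi_R(\theta_0)=s_R/s_0$ satisfy
\begin{equation}
1\le d_R\le\dim R,\qquad|\chi_R(\theta_\mu)|\le d_R.\label{pf}
\end{equation}
Conjugate representations have the same area and conjugate characters, so
only $\re\chi_R$ survives in the Laplace transform. Thus (\ref{laplace}) holds,
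with the definitions (\ref{beta})--(\ref{Z}) unchanged.

Let $q(k)$ be the dimension over $\mathbb Q$ of the span of the areas allowed
at level $k$. It is nondecreasing in $k$. It also tends to infinity, by the
argument with primes used above, because
$a_{n\vartheta}=2\sqrt{n(n+h^\vee-1)}$. For SU(2) it is the number of distinct
squarefree parts of $n(n+2)$ with $1\le n\le k$:
\[
q(k)=1,2,3,4,5,5,6,7,8,9\qquad\text{for }k=1,\dots,10.
\]
We fix $k_0$ and $q$ with $q(k_0)\ge q\ge2$, and verify (a)--(c).

For (a), define $\beta_\infty$ and $b_\infty$ by (\ref{beta}), with
$d_R=\dim R$ and with all nonzero $R\in P_+$ allowed. By (\ref{pf}),
$\beta_k\le\beta_\infty$. Two fixed labels with $d_R\ge1$ already force
$\beta_k\ge c$. Both $\dim R$ and the number of labels grow only polynomially
with $a_R$, so $\sum p_Re^{ca_R}\le C$. Each fixed label has
$p_R\ge e^{-\beta_\infty a_R}$, and every $a_R^2$ is rational. This proves (a).

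For (b), the weights of $R$ satisfy $|\omega|\le a_R$ and
\[
\sum_\omega(\omega,\theta)^2=\xi_R|\theta|^2,\qquad\xi_R=\frac{C_2(R)\dim R}D.
\]
Expansion of the cosine gives, for all $\theta$,
\begin{equation}
0\le\re\chi_R(\theta)-\dim R+\tfrac12\xi_R|\theta|^2
\le\tfrac1{24}a_R^4|\theta|^4\dim R.\label{taylor}
\end{equation}
Put
\begin{equation}
\sigma=\frac{2\pi^2}{b_\infty}\sum_{R\in P_+}\xi_Re^{-\beta_\infty a_R}.
\end{equation}
The labels outside $P_k$ have $a_R\ge ck$, so their contribution to all such
sums is exponentially small in $k$. Inserting (\ref{taylor}) at $\theta_0$ into
(\ref{beta}) gives
\[
\sum_{R\in P_+,\,R\ne0}\dim R\;e^{-\beta_ka_R}
=1+\frac{2\pi^2|\rho|^2}{\kappa^2}\sum_{R\in P_+}\xi_Re^{-\beta_ka_R}
+O(\kappa^{-4}).
\]
The left side equals 1 at $\beta_\infty$ and has slope at most $-b_\infty$
below it. Hence $\beta_\infty-\beta_k=O(\kappa^{-2})$, and substituting this
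back,
\begin{equation}
\beta_k=\beta_\infty-\frac{\sigma|\rho|^2}{\kappa^2}+O(\kappa^{-4}),\qquad
b_k=b_\infty+O(\kappa^{-2}).\label{shift}
\end{equation}
The bound $x_\mu\le C$ is clear, and the other estimates of (b) are trivial for
$\mu=0$. For $\mu\ne0$ we have $C_2(\mu)\ge c$. Then $\kappa^{-2}$,
$|\theta_0|^2$ and $|\theta_\mu|^2$ are all $O(x_\mu)$, while
$|\theta_\mu|^2-|\theta_0|^2=4\pi^2x_\mu$ exactly. By (\ref{taylor}) and
(\ref{shift}),
\[
\eta_\mu=2\pi^2x_\mu\sum_{R\in P_k}\xi_Re^{-\beta_ka_R}+O(x_\mu^2)
=\sigma b_kx_\mu+O(x_\mu^2).
\]
Also $p_R(1-u_R(\mu))\le\frac12\xi_R|\theta_\mu|^2e^{-\beta_ka_R}$, which gives
the third estimate.

We still need the lower bound on $\eta_\mu$. If $\eta_\mu=0$, then (\ref{pf})
forces $\chi_R(\theta_\mu)=\chi_R(\theta_0)$ for all $R\in P_k$. Invertibility
then gives $\mu=0$. This settles any finite set of levels. For large $k$, all
the fundamental representations are allowed, and they have $d_R\to\dim R$.
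Their direct sum is faithful. Since $G$ is simply connected, the sum of
$\dim R-\re\chi_R(\theta)$ over them therefore vanishes only at $\theta=0$ on
the compact alcove
\[
(\alpha,\theta)\ge0\quad(\alpha>0),\qquad(\vartheta,\theta)\le2\pi.
\]
The points $\theta_\mu$ lie in this alcove, and
$|\theta_\mu|^2\ge4\pi^2x_1$ when $x_\mu\ge x_1$. All terms of $\eta_\mu$ are
nonnegative, so the fundamental ones supply a uniform positive lower bound.
This completes (b).

For (c), note that $w_\mu/w_0=d_\mu^{2-2g}$. Expanding the sines in (\ref{s})
and using Weyl's dimension formula gives $d_\mu=\dim\mu\,(1+O(x_\mu))$ for
small $x_\mu$. Weights outside $P_k$ have $|\mu|\ge c\kappa$, hence
$x_\mu\ge c$. There are $(D-r)/2$ positive roots, so
\begin{equation}
s_0^2\asymp\kappa^{-D}.\label{s0}
\end{equation}
The appropriate exponent in (c) is
\begin{equation}
\nu=D\quad(g=0),\qquad\nu=r\quad(g=1),\qquad\nu=0\quad(g\ge2).
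\end{equation}
In all cases $Z$ is decreasing and tends to 1 at infinity. For $g=0,1$, the
factor $(\dim\mu)^{2-2g}$ is a homogeneous polynomial of degree $\nu-r$ in
$\mu+\rho$. As $\tau\to0$, $\tau^{\nu/2}Z(\tau)$ is then a Riemann sum, which
converges to a positive gaussian integral. The sum $\sum w_\mu/w_0$ equals
$s_0^{-2}$ for $g=0$ and $|P_k|\le C\kappa^r$ for $g=1$.

For $g\ge2$, let $y_1,\dots,y_r\ge1$ be the Dynkin labels of $\mu+\rho$.
Weyl's formula gives $\dim\mu\ge c\,y_1\cdots y_r$, so $Z(0)$ is finite. For
$\mu\in P_k$, put $y_0=\kappa-(\mu+\rho,\vartheta)\ge1$. A linear combination
of $y_0,\dots,y_r$ with fixed positive integer coefficients equals $\kappa$.
Hence all of them except a largest one, $y_{i_*}$, are at most $\kappa/2$.
Every positive root has $\frac13\le(\alpha,\mu+\rho)\le\kappa-1$, so every sine
in $s_\mu$ is at least $c/\kappa$. For $i\ne i_*$, the sine belonging to the
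$i$-th simple root, or to $\vartheta$ if $i=0$, is at least $cy_i/\kappa$.
The sines in $s_0$ are at most $C/\kappa$. Therefore
\[
d_\mu\ge c\prod_{i\ne i_*}y_i.
\]
These $r$ labels and $i_*$ determine $\mu$, so
$\sum d_\mu^{2-2g}\le\sum d_\mu^{-2}\le C$. This completes (c).

Equations (\ref{MZ}) and (\ref{final}) now give the main result.
{\it If $q(k_0)\ge q\ge2$, then for every $\epsilon>0$, uniformly in $k\ge k_0$,}
\begin{equation}
N(A)=\frac{s_0^{2-2g}\,e^{\beta_kA}}{\beta_kb_k}\,
Z\Big(\frac{\sigma A}{\kappa^2}\Big)
\Big(1+O\big(A^{-1}+A^{-(q-1)/2+\epsilon}\big)\Big).\label{main}
\end{equation}
In particular, for SU(2) on the sphere and all $k\ge4$,
\begin{equation}
N(A)=\frac{2\sin^2\frac\pi{k+2}}{(k+2)\beta_kb_k}\,e^{\beta_kA}
\sum_{l=1}^\infty l^2\exp\Big[-\frac{\sigma A(l^2-1)}{2(k+2)^2}\Big]
\big(1+O(1/A)\big).
\end{equation}
For $k=2$ and $k=3$ the errors are $O(A^{-1/2+\epsilon})$ and
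$O(A^{-1+\epsilon})$. The level $k=1$ has no exponential growth.

Counting in a window $(A-\Delta,A]$ of fixed width only multiplies the main
term by $1-e^{-\beta_k\Delta}$, because
$\tau|Z'(\tau)|\le CZ(\tau/2)\le CZ(\tau)$.

The logarithmic terms follow from (\ref{main}), (\ref{s0}) and (c):
\begin{equation}
S=\beta_kA+(g-1)D\log\kappa+\frac\nu2\log\Big(1+\frac{\kappa^2}A\Big)+O(1).
\label{logs}
\end{equation}
By (\ref{u1}), this covers U(1) as well, with $D=\nu=1$. On the sphere it reads
\begin{equation}
S=\beta_kA-\frac D2\log\min(A,\kappa^2)+O(1).\label{sphere}
\end{equation}
At large level the exponent $D/2$ is the one familiar from multiplicities in
tensor powers \cite{biane}.

The question of additivity can now be answered. Let $A_1\le A_2$ and
$\tau_i=\sigma A_i/\kappa^2$. For spheres, as $A_1\to\infty$ and uniformly in $k$,
\begin{equation}
S(A_1+A_2)-S(A_1)-S(A_2)=\log\frac{\beta_kb_k}{s_0^2}
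+\log\frac{Z(\tau_1+\tau_2)}{Z(\tau_1)Z(\tau_2)}+o(1).
\end{equation}
The first term does not depend on the areas. Since $Z$ decreases to 1, the
second lies between $-2\log Z(\tau_1)$ and $-\log Z(\tau_1)$. {\it The
area-dependent violation of additivity therefore disappears if and only if
$A_1/\kappa^2\to\infty$.}

\section{The remainder at fixed level}

Now fix $k$, on which the constants may depend. In (\ref{M}), all terms with
$\mu\ne0$ are exponentially smaller than the term $\mu=0$. Write
\begin{equation}
N(A)=N_0e^{\beta_kA}\big(1+E(A)\big),\qquad N_0=\frac{w_0}{\beta_kb_k}.
\end{equation}
For U(1), equation (\ref{final}) shows that $E$ decays faster than any power.
For simple $G$ with $q=q(k)\ge2$, it gives
\begin{equation}
E(A)=O\big(A^{-(q-1)/2+\epsilon}\big).\label{upper}
\end{equation}
We show that this exponent is optimal. The reason is one familiar from limit
theorems for discrete random variables: most states sit on relatively few
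eigenvalues.

The additive group generated by the allowed areas is isomorphic to
$\mathbb Z^q$. Let $v_R\in\mathbb Z^q$ correspond to $a_R$, and let $\ell$ be
the linear form on $\mathbb R^q$ with $\ell(v_R)=a_R$. The mean
$\bar v=\sum p_Rv_R$ has $\ell(\bar v)=b_k$. Call a list $R_1,\dots,R_n$ with
area in $(A,A+1]$ {\it typical} if
\[
\Big|\sum_iv_{R_i}-n\bar v\Big|\le B\sqrt A,
\]
where $B$ will be chosen shortly.

By (\ref{V}) and (\ref{pf}), a list in this window has at most
$Ce^{\beta_kA}\prod p_{R_i}$ states. The product is the probability that the
list is the beginning of an infinite sequence of independent labels drawn with
the probabilities $p_R$. Only a bounded number of initial segments of one
sequence can have area in the window, and they have $n\le CA$. Kolmogorov's
maximal inequality, applied to each coordinate, bounds the probability that any
of them is atypical by $C/B^2$. So the atypical lists carry at most
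$CB^{-2}e^{\beta_kA}$ states. By (\ref{upper}), the whole window contains at
least $ce^{\beta_kA}$ states. Fix $B$ so large that at least half of them are
typical.

For a typical list, put $v=\sum v_{R_i}$. Applying $\ell$ to the defining
inequality gives $|A-nb_k|\le C\sqrt A$. Hence
\[
A<\ell(v)\le A+1,\qquad|v-A\bar v/b_k|\le C\sqrt A.
\]
The unit cubes centred at such lattice points are disjoint. They lie in the
intersection of a slab of bounded thickness with a ball of radius $C\sqrt A$,
so there are at most $J=CA^{(q-1)/2}$ of them. Thus at most $J$ eigenvalues
$A_i\in(A,A+1]$ have degeneracies $m_ie^{\beta_kA}$ with $\sum m_i\ge c$.

Let $f(y)=e^{-\beta_kA}\big(N(y)-N_0e^{\beta_ky}\big)$. For $0<\delta\le1$, let
$U$ be the union of the intervals $[A_i-\delta,A_i)$, which has length at most
$J\delta$. For $y\in U$,
\[
f(y+\delta)-f(y)\ge\sum_{y<A_i\le y+\delta}m_i-C\delta.
\]
Integration over $U$ yields
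\[
2\int_{A-1}^{A+2}|f(y)|\,dy\ge c\delta-CJ\delta^2.
\]
Taking $\delta=c/(2CJ)$, we obtain for all large $A$
\begin{equation}
\int_{A-1}^{A+2}|E(y)|\,dy\ge cA^{-(q-1)/2}.\label{lower}
\end{equation}
{\it The decay exponent of the remainder is therefore exactly $(q(k)-1)/2$.}
For SU(2) it is $\frac12,1,\frac32,2,2$ at $k=2,3,4,5,6$. The proof of
(\ref{lower}) used only that the subtracted function has derivative
$O(e^{\beta_kA})$. No further smooth terms of this kind can reduce the
remainder, and it exceeds all the subleading exponentials in the solution of
\cite{gm}.

The same estimates give the largest degeneracy of a single eigenvalue in
$(A,A+1]$. It is at least $ce^{\beta_kA}/J$. By (\ref{upper}), no jump of $N$
exceeds $CA^{-(q-1)/2+\epsilon}e^{\beta_kA}$. Its logarithm is thus
\begin{equation}
\beta_kA-\frac{q(k)-1}2\log A+o(\log A).
\end{equation}
So the absence of $\log A$ at fixed level requires counting over a range of
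areas.

\section{Conclusion}

Earlier calculations gave the corrections $-\log k$ and $-3\log(k+2)$ at fixed
level, and $-\frac12\log A$ and $-\frac32\log A$ at large level. These are the
limiting forms of (\ref{u1}) and (\ref{main}), which also give the constant
term and the whole transition, with an error uniform in $k$. Up to bounded
terms, $S-\beta_kA$ is as follows.
\begin{center}
\begin{tabular}{lcc}
&$A\ge\kappa^2$&$A\le\kappa^2$\\ \hline
U(1), any $g$&$(g-1)\log k$&$g\log k-\frac12\log A$\\[2pt]
simple $G$, $g=0$&$-D\log\kappa$&$-\frac D2\log A$\\[2pt]
simple $G$, $g=1$&$0$&$r\log\kappa-\frac r2\log A$\\[2pt]
simple $G$, $g\ge2$&$(g-1)D\log\kappa$&$(g-1)D\log\kappa$
\end{tabular}
\end{center}

The transition occurs at $A\sim k^2$, rather than at $A\sim k$. The additive
entropy of \cite{gm} is correct for $A\gg k^2$. For SU(2), matching the area law
there requires the level-dependent value $\gamma=\beta_k/\pi$, since by
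(\ref{shift}) the difference $(\beta_\infty-\beta_k)A$ is large in this regime.
When the level is proportional to the area eigenvalue, a spherical horizon
retains the $\log A$ correction. At fixed level in the nonabelian theories, the
next correction is an oscillation with decay exponent $(q(k)-1)/2$. The
constants in the error bounds are not effective for $q\ge3$, because those in
Schmidt's theorem are not.

\end{document}
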